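\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bif}{{\rm Bif}}
\newcommand{\Hc}{\mathscr{H}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Pb}{\mathbb{P}}

\title{Blenders near product maps from one homoclinic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Taflin's theorem that a product of two polynomials
$(p(z),q(w))$, with $p$ in the bifurcation locus, is a limit of skew products
having an iterate with a blender, of repelling or of saddle type as desired.
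The construction is carried out at a single parameter where the first factor
has an irrationally neutral cycle, and it uses one homoclinic orbit of $q$.
The same iterate and the same three inverse branches give both types of
blenders.
\end{abstract}

\section{Introduction}
A \textit{blender} is a hyperbolic set whose stable or unstable set behaves,
for the purpose of robust intersections, as if it had an extra dimension.
These sets go back to Bonatti and D\'iaz \cite{BD96}. Dujardin \cite{Duj}
used them to produce open sets of bifurcations in the space $\Hc_d(\Pb^2)$ of
degree $d$ endomorphisms of $\Pb^2$. Further uses in complex dynamics can be
found in \cite{Bie,GTV,GT}.

Dujardin's blenders live near products $(p(z),w^d+\kappa)$, where $\kappa$ is
large and $p$ has a weakly repelling fixed point. Taflin
\cite[Theorem 1.1]{Taf} then showed that it is enough for $p$ to lie in the
bifurcation locus $\bif(\Pc_d)$ of the space $\Pc_d$ of degree $d$
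polynomials. The purpose of this note is to give a simpler proof of his
result.

\begin{theorem}[Taflin]\label{th-main}
Let $d\geq2$, $p\in\bif(\Pc_d)$ and $q\in\Pc_d$. Every neighborhood of
$(p,q)$ in $\Hc_d(\Pb^2)$ contains a polynomial skew product
$$(z,w)\mapsto(\widetilde p(z)+\epsilon w,q(w))$$
which has an iterate with a blender of repelling type, and another one which
has an iterate with a blender of saddle type.
\end{theorem}

The two notions of blender are those of \cite{Taf} and are recalled in
Section \ref{sec-blender}. We do not revisit the applications of the theorem
given in that paper.

Here is the argument. Move $p$ so that it has a cycle whose multiplier $\rho$
is of modulus one and is not a root of unity. To first order in $\epsilon$,
following a homoclinic orbit of $q$ translates the coordinate $z$ near this
cycle by an amount $\epsilon T$. A one-line Fourier identity shows that we can
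take $T\neq0$ as soon as $\rho$ avoids a countable set. Shifting the homoclinic
excursion in time multiplies $T$ by a power of $\rho$. Three suitable shifts
thus give three branches of one iterate which, after rescaling, are close to
the translations by the cube roots of unity. This is an open condition. It
yields a repelling blender when $\rho$ is pushed out of the unit disc and a
saddle one when $\rho$ is pushed in.

The proof in \cite{Taf} starts from a cycle of multiplier $e^{2i\pi/3}$ and
from three periodic points of $q$, found by a counting argument and joined to
each other through sequences of nested neighborhoods. The multiplier, the
number of iterations and the size of the perturbation then go to their limits
together, at matched rates, and the derivatives are estimated along the way.
None of these steps is needed here. The number of iterations is fixed first,
and the other two parameters are dealt with by continuity. Moreover, only
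uniform estimates have to be checked, since the Cauchy inequalities give the
cone condition and the Schwarz lemma gives the robust intersections.

Several ingredients are borrowed. The perturbation by $\epsilon w$, the
rescaling of $z$ and the reduction to affine maps of the fibers come from
\cite{Duj,Taf}. The first order formula \eqref{eq-first} is a form of
\cite[Proposition 4.2]{Taf}, and the idea of letting the multiplier rotate one
translation into a triangle is in \cite[Lemma 4.3]{Taf}. Deducing a blender
from a covering property is standard, see \cite{BD96,NP}. In real dynamics,
blenders are obtained from strong homoclinic orbits of neutral points in
\cite{BD08}, and from varying the time spent between excursions in
\cite{NP,LT,Par}. Our contribution is to use this mechanism in the present
setting, where Lemma \ref{le-T} supplies the required non-degeneracy.

Section \ref{sec-back} collects the classical facts we rely on. In Section
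\ref{sec-blender} we show that a skew product close to three translations has
a blender, and in Section \ref{sec-cons} we find such skew products near
$(p,q)$.

\section{Background}\label{sec-back}
We write $\Db$ for the unit disc and $t\Db$ for the disc of center $0$ and
radius $t$. A \textit{skew product} is a polynomial map
$g(z,w)=(h(z,w),Q(w))$ which extends to an endomorphism of $\Pb^2$. Apart from
Theorem \ref{th-mss} below, we use the following facts on polynomials of
degree at least $2$, see \cite{Mil}. There are infinitely many repelling
cycles. The Julia set has no isolated point, and the iterated preimages of any
of its points are dense in it. If all critical points escape to infinity then
all cycles in $\Cb$ are repelling.

\subsection{Hyperbolic sets}
A compact set $\Lambda=f(\Lambda)$ is \textit{hyperbolic} if, over the space
of full orbits in $\Lambda$, the tangent bundle has a continuous invariant
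splitting $E^s\oplus E^u$ with $E^s$ uniformly contracted and $E^u$ uniformly
expanded. It is \textit{repelling} if $E^s=0$ and \textit{of saddle type} if
both bundles have rank one.

\begin{lemma}\label{le-hyp}
Let $g=(h,Q)$ be a skew product and $X\subset\Cb^2$ a compact set on which
$|Q'|>1$ and $|\partial_zh|>1$ (resp. $0<|\partial_zh|<1$). If $f$ is
$C^1$-close to $g$ near $X$, then any non-empty compact set
$\Lambda=f(\Lambda)\subset X$ is hyperbolic and repelling (resp. of saddle
type).
\end{lemma}
\begin{proof}
In the coordinates $(z/M,w)$, the off-diagonal entry of $Dg$ is divided by
$M$. Taking $M$ large and then $f$ close to $g$, we make $Df$ as close as we
wish to ${\rm diag}(\partial_zh,Q')$ on $X$. In the first case $Df$ expands
all vectors. In the second, $Df$ strictly preserves the cone $\{|a|\leq|b|\}$
and expands its vectors, and $Df^{-1}$ does the same for $\{|a|\geq|b|\}$. The
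cone criterion \cite[Section 6.4]{KH}, applied along full orbits, gives the
splitting.
\end{proof}

\subsection{Bifurcations and neutral cycles}
\begin{theorem}[\cite{MSS,Lyu}, see also {\cite[Theorem 4.2]{McM}}]\label{th-mss}
Each element of $\bif(\Pc_d)$ is a limit of elements of $\Pc_d$ having a cycle
with multiplier of modulus one.
\end{theorem}

We need it in the following form.

\begin{lemma}\label{le-family}
Let $p\in\bif(\Pc_d)$ and let $E$ be a countable subset of $\partial\Db$. Any
neighborhood of $p$ contains a holomorphic family $(p_\lambda)_{\lambda\in\Db}$
for which there are an integer $m\geq1$ and a holomorphic function $\zeta$ on
$\Db$ such that
\begin{equation}\label{eq-family}
\begin{gathered}
p_\lambda^m(\zeta(\lambda))=\zeta(\lambda),\qquad
\rho(\lambda):=(p_\lambda^m)'(\zeta(\lambda))\ \text{ is not constant},\\
\rho(0)\in\partial\Db\setminus E.
\end{gathered}
\end{equation}
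\end{lemma}
\begin{proof}
Take $P$ close to $p$ with a neutral point $z_0=P^m(z_0)$. Let $X$ be an
irreducible component through $(0,z_0)$ of the algebraic curve
$\{(t,z)\,|\,(P+t)^m(z)=z\}$. It is not a line $\{t=0\}$, so it has points
with $|t|$ arbitrarily large. For such $t$ the critical points of $P+t$ escape
and all cycles are repelling. The multiplier is therefore non-constant, hence
open, on the normalization of $X$. So it takes a value in
$\partial\Db\setminus E$ at a point as close as we wish to $(0,z_0)$. A small
coordinate disc around this point gives the family.
\end{proof}

\section{Blenders}\label{sec-blender}
Fix $0<\eta\leq10^{-3}$ and let $\omega_1,\omega_2,\omega_3$ be the cube roots
of unity. Every $z$ makes an angle at most $\pi/3$ with some $\omega_j$, and
then $|z-\omega_j|^2\leq|z|^2-|z|+1$. Hence
\begin{equation}\label{eq-cover}
\min_j|z-\omega_j|\leq\sqrt3\quad\text{and}\quad
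\min_j|z+\omega_j|\leq\sqrt3\qquad\text{for }|z|\leq2.
\end{equation}

In this section, $g=(h,Q)$ is a skew product such that $Q$ has three
holomorphic inverse branches $\psi_1,\psi_2,\psi_3$ on $2\Db$ with
\begin{equation}\label{eq-model}
|\psi_j(u)|<\eta\quad\text{and}\quad|h(z,\psi_j(u))-z-\omega_j|<\eta
\qquad\text{for }(z,u)\in3\Db\times2\Db.
\end{equation}
We set
$$V_j:=\psi_j(\Db),\qquad B:=2\Db\times(V_1\cup V_2\cup V_3).$$
The sets $\overline{V_j}$ lie in $\eta\Db$. They are disjoint because
$h(0,\cdot)$ is $\eta$-close to $\omega_j$ on $\overline{V_j}$. The Cauchy
inequalities applied to \eqref{eq-model} give
\begin{equation}\label{eq-cauchy}
|1/Q'|\leq\eta,\qquad|\partial_zh-1|\leq\eta,\qquad|\partial_wh/Q'|\leq\eta
\qquad\text{on }\overline B.
\end{equation}

\begin{lemma}\label{le-inv}
For every endomorphism $f$ close enough to $g$, we have
$\overline B\subset f(B)$, and the compact set
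$K_f:=\bigcap_{n\geq0}f^{-n}(\overline B)$ is non-empty and satisfies
$f(K_f)=K_f$.
\end{lemma}
\begin{proof}
Let $(z',w')\in\overline B$ and choose $j$ with $|z'-\omega_j|\leq\sqrt3$. On
the circle $|z|=2$ we have $|z+\omega_j-z'|\geq2-\sqrt3>\eta$. By Rouch\'e's
theorem, $h(z,\psi_j(w'))=z'$ for some $z\in2\Db$. Thus
$\overline B\subset g(B)$. This inclusion persists under small perturbations,
since $\overline B$ is compact and $g$ is a local biholomorphism on $B$ by
\eqref{eq-cauchy}. It provides arbitrarily long orbit segments in
$\overline B$, so $K_f\neq\varnothing$. It also gives each point of $K_f$ a
preimage in $B$, and this preimage belongs to $K_f$.
\end{proof}

\subsection{Repelling type}
Let $C_\delta:=\{(a,b)\in\Cb^2\,|\,|a|<\delta|b|\}$. A map \textit{contracts}
$C_\delta$ on a set if, for some $\delta'<\delta$, its differential sends
$C_\delta$ into $C_{\delta'}$ at every point of this set. The next definition
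spells out \cite[Proposition 3.3 and Definition 3.4]{Taf}. It concerns a skew
product $g=(h,Q)$ and three disjoint domains $V_j$ on which $Q$ is univalent
and expanding, with $\overline{V_1\cup V_2\cup V_3}\subset Q(V_j)$. The
domains introduced above have these properties.

\begin{definition}\label{def-rep}
Let $H_1,H_2,H_3\subset\Cb$ be non-empty open sets and
$Z:=\bigcup_jH_j\times V_j$. The set
$\Lambda_g:=\bigcap_{n\geq0}g^{-n}(\overline Z)$ is a \emph{blender of
repelling type} if the following holds for some $\delta>0$.
\begin{itemize}
\item[(i)] $h(Z)$ is relatively compact in $H_1\cup H_2\cup H_3$, and $g$
contracts $C_\delta$ on $Z$.
\item[(ii)] For every holomorphic map $f$ sufficiently $C^1$-close to $g$ on
$Z$, the set $\Lambda_f:=\bigcap_{n\geq0}f^{-n}(\overline Z)$ meets the graph
$\{(\sigma(w),w)\,|\,w\in V_j\}$ of every holomorphic
$\sigma\colon V_j\to H_j$ with $|\sigma'|<\delta$, for $j=1,2,3$.
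\item[(iii)] $\Lambda_g$ is contained in a repelling hyperbolic set of $g$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop-rep}
If $g$ satisfies \eqref{eq-model} and $|\partial_zh|>1$ on $\overline B$, then
$g$ has a blender of repelling type.
\end{proposition}
\begin{proof}
Let $H_j:=\{z\in2\Db\,|\,|z+\omega_j|<1.8\}$ and take any $\delta\geq2\eta$.
The sets $H_j$ cover $2\Db$ by \eqref{eq-cover}, and $|h|<1.8+\eta$ on $Z$. By
\eqref{eq-cauchy}, $Dg$ sends $C_\delta$ into $C_{\delta'}$ with
$\delta'=\eta(1+\eta)\delta+\eta<\delta$. This gives (i). Since $Z\subset B$
we have $\Lambda_g\subset K_g$, and (iii) follows from Lemmas \ref{le-inv} and
\ref{le-hyp}.

We prove (ii) with no restriction on $\sigma'$, assuming only that each
component of $f-g$ has modulus less than $\eta$ on $Z$. Call
\textit{admissible} the graph $\Gamma$ of any holomorphic map
$\sigma\colon V_j\to H_j$. Parametrize it by
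$\gamma(u):=(\sigma(\psi_j(u)),\psi_j(u))$, $u\in\Db$, and let $\Gamma^*$ be
the compact subset of $\Gamma$ where $|u|\leq3/4$. We claim that $f(\Gamma^*)$
contains an admissible graph.

Write $f\circ\gamma=(F_1,F_2)$. Then $|F_1|<1.8+2\eta<2$ and
$|F_2(u)-u|<\eta$. By Rouch\'e's theorem, for $|w|<1/2$ the equation
$F_2(u)=w$ has exactly one solution $u(w)$ in $\frac34\Db$, and this solution
is holomorphic in $w$. So $f(\Gamma^*)$ contains the graph of
$\widetilde\sigma:=F_1\circ u\colon\frac12\Db\to2\Db$. The Schwarz lemma gives
$|\widetilde\sigma(w)-\widetilde\sigma(0)|\leq8|w|$. Choose $k$ with
$|\widetilde\sigma(0)+\omega_k|\leq\sqrt3$. As $V_k\subset\eta\Db$ and
$\sqrt3+8\eta<1.8$, we get $\widetilde\sigma(V_k)\subset H_k$, which is the
claim.

Starting from an admissible graph $\Gamma_0$, we thus obtain admissible graphs
$\Gamma_{n+1}\subset f(\Gamma_n^*)$. The sets
$\{x\in\Gamma_0^*\,|\,f^i(x)\in\Gamma_i^*\text{ for }i\leq n\}$ are compact,
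non-empty and nested. A point of their intersection lies in
$\Gamma_0\cap\Lambda_f$.
\end{proof}

\subsection{Saddle type}
The following is \cite[Definition 3.7]{Taf}.

\begin{definition}\label{def-saddle}
An endomorphism $g$ of $\Pb^2$ has a \emph{blender of saddle type} if there is
a non-empty open set $Z$ with $\overline Z\subset g(Z)$ such that
$\bigcap_{n\geq0}f^{-n}(\overline Z)$ is a hyperbolic set of saddle type for
every endomorphism $f$ close enough to $g$.
\end{definition}

\begin{proposition}\label{prop-saddle}
If $g$ satisfies \eqref{eq-model} and $|\partial_zh|<1$ on $\overline B$, then
$g$ has a blender of saddle type.
\end{proposition}
\begin{proof}
Take $Z=B$ and apply Lemmas \ref{le-inv} and \ref{le-hyp}. The conditions
$|Q'|>1$ and $\partial_zh\neq0$ come from \eqref{eq-cauchy}.
\end{proof}

Both definitions are invariant under affine changes of $z$ and of $w$, so it
is enough to check \eqref{eq-model} in such coordinates.

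\section{Existence near product bifurcations}\label{sec-cons}
Fix $q\in\Pc_d$. Each critical orbit meets at most one cycle, so $q$ has a
repelling periodic point $r$ which is not postcritical. Let $s$ be its period
and let $(r_i)_{i\geq0}$ be its periodic backward orbit: $r_0=r$,
$q(r_{i+1})=r_i$ and $r_{i+s}=r_i$. Let $U$ be a disc centered at $r$ on which
the inverse branch $\phi$ of $q^s$ fixing $r$ is defined and satisfies
$\sup_U|\phi'|<1$.

We first construct a homoclinic orbit. There are $y\in U\setminus\{r\}$ and
$k\geq1$ with $q^{ks}(y)=r$. As $r$ is not postcritical, $q^{ks}$ has an
inverse branch $\xi\colon U'\to U$ with $\xi(r)=y$, where $U'\subset U$ is a
smaller disc centered at $r$. For $i\geq0$, put
$\xi_i:=q^{(k+j)s-i}\circ\phi^j\circ\xi$, which does not depend on $j$ large.
Then $\xi_0={\rm id}$ and $q\circ\xi_{i+1}=\xi_i$. Since $\phi$ is a
contraction and $q,\ldots,q^{s-1}$ are Lipschitz on $U$, there are $C>0$ and
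$0<\theta<1$ such that
\begin{equation}\label{eq-decay}
|\xi_i-r_i|\leq C\theta^i\quad\text{on }U'.
\end{equation}
Let $x_i:=\xi_i(r)$. The series
$$Y(\mu):=\sum_{i\geq1}(x_i-r_i)\mu^i$$
converges for $|\mu|<1/\theta$, and it is not identically zero because
$x_{ks}=y\neq r_{ks}$. It therefore has finitely many zeros on $\partial\Db$.
Let $E$ be the countable set made of all positive powers of these zeros and of
all roots of unity. It depends only on $q$ and on the choices just made.

\begin{theorem}\label{th-cons}
Let $(p_\lambda)_{\lambda\in\Db}$ satisfy \eqref{eq-family} for this set $E$,
and let
$$f_{\lambda,\epsilon}(z,w):=(p_\lambda(z)+\epsilon w,q(w)).$$
There is an integer $n\geq1$ with the following property. If $\lambda$ is
close to $0$ and $|\rho(\lambda)|>1$ (resp. $|\rho(\lambda)|<1$), then
$f^n_{\lambda,\epsilon}$ has a blender of repelling type (resp. of saddle
type) for all sufficiently small $\epsilon\neq0$.
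\end{theorem}

Write $\rho:=\rho(0)$ and let $(\zeta_i)_{i\geq0}$ be the periodic backward
orbit of $\zeta_0:=\zeta(0)$ under $p_0$. Define
$$b_1:=1,\qquad b_i:=p_0'(\zeta_1)\cdots p_0'(\zeta_{i-1}),\qquad
T:=\sum_{i\geq1}b_i(x_i-r_i).$$
We have $b_{i+m}=\rho b_i$. In particular the $b_i$ are non-zero and bounded,
and the series $T$ converges.

\begin{lemma}\label{le-T}
After replacing $\zeta(\lambda)$ by another point of its cycle if necessary,
$T\neq0$.
\end{lemma}
\begin{proof}
Replacing $\zeta_0$ by $\zeta_k$ turns $b_i$ into $b_{i+k}/b_{k+1}$. So we
must show that one of the numbers $T_k:=\sum_{i\geq1}b_{i+k}(x_i-r_i)$,
$0\leq k<m$, is non-zero. If $\mu^m=\rho$, the sequence $b_i\mu^{-i}$ is
$m$-periodic, and therefore
$$\sum_{k=0}^{m-1}T_k\mu^{-k}
=\sum_{i\geq1}(x_i-r_i)\mu^i\sum_{k=0}^{m-1}b_{i+k}\mu^{-(i+k)}
=Y(\mu)\sum_{k=1}^{m}b_k\mu^{-k}.$$
Here $Y(\mu)\neq0$ because $\rho\notin E$. The last sum is $\mu^{-m}$ times a
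polynomial of degree $m-1$ in $\mu$, so it cannot vanish at all the $m$
solutions of $\mu^m=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-cons}]
We assume $T\neq0$, and $n$ will always be a multiple of $N:=ms$.

\medskip\noindent\textit{Rescaling.}
For $\epsilon\neq0$, conjugate $f^n_{\lambda,\epsilon}$ by
$(z,w)\mapsto(\zeta(\lambda)+\epsilon Tz,w)$. The result is the skew product
$(h_{\lambda,\epsilon},q^n)$, where
$$h_{\lambda,\epsilon}(z,w)=
\frac{\pi\circ f^n_{\lambda,\epsilon}(\zeta(\lambda)+\epsilon Tz,w)-\zeta(\lambda)}{\epsilon T}$$
and $\pi$ is the first coordinate. The numerator vanishes for $\epsilon=0$.
Hence $h_{\lambda,\epsilon}(z,w)$ extends holomorphically in all four variables
across $\epsilon=0$, and the chain rule gives
\begin{equation}\label{eq-first}
\partial_zh_{\lambda,0}=\rho(\lambda)^{n/m},\qquad
h_{0,0}(z,w)=\rho^{n/m}z+\frac1T\sum_{i=1}^nb_i\,q^{n-i}(w).
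\end{equation}
Indeed, the term $\epsilon q^{n-i}(w)$ is added at step $n-i+1$, and the
remaining $i-1$ iterations multiply it, to first order, by
$(p_0^{i-1})'(\zeta_{i-1})=b_i$.

\medskip\noindent\textit{Three branches.}
The powers of $\rho^s$ are dense in $\partial\Db$. So for $j=1,2,3$ there is a
positive multiple $l_j$ of $N$ with $|\rho^{l_j/m}-\omega_j|<\eta/2$. We
follow the cycle of $r$ backwards for $l_j$ steps and then the homoclinic
orbit. That is, we define inverse branches of $q^i$ on $U'$ by
$$\psi_{j,i}:=q^{l_j-i}\circ\phi^{l_j/s}\ \text{ for }i\leq l_j,\qquad
\psi_{j,i}:=\xi_{i-l_j}\circ\phi^{l_j/s}\ \text{ for }i\geq l_j.$$
By \eqref{eq-decay}, the series
$$\tau_j:=\frac1T\sum_{i\geq1}b_i(\psi_{j,i}-r_i)$$
converges uniformly on $U'$. At the point $r$ its first $l_j$ terms vanish,
and
$$\tau_j(r)=\frac1T\sum_{i\geq1}b_{i+l_j}(x_i-r_i)=\rho^{l_j/m}.$$
Thus there is a disc $W\subset U'$ centered at $r$ on which
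$|\tau_j-\omega_j|<\eta/2$ for $j=1,2,3$.

\medskip\noindent\textit{Choice of the iterate.}
We have $q^{n-i}\circ\psi_{j,n}=\psi_{j,i}$ and
$b_{i+N}r_{i+N}=\rho^sb_ir_i$. So \eqref{eq-first} gives
$$h_{0,0}(z,\psi_{j,n}(w))=\rho^{n/m}z
+\frac1T\sum_{i=1}^nb_i(\psi_{j,i}(w)-r_i)
+\frac{1-\rho^{n/m}}{1-\rho^s}\cdot\frac1T\sum_{i=1}^Nb_ir_i.$$
Let $n\to\infty$ along a sequence of multiples of $N$ for which
$\rho^{n/m}\to1$. Uniformly on $3\Db\times W$, the right-hand side tends to
$z+\tau_j(w)$, and $\psi_{j,n}(w)$ tends to $r$. Make an affine change of $w$
which sends $W$ to $2\Db$, and fix a large $n$ in the sequence. Then
$(h_{0,0},q^n)$ and the branches $\psi_j:=\psi_{j,n}$ satisfy \eqref{eq-model}
with $3\eta/4$ in place of $\eta$.

\medskip\noindent\textit{Conclusion.}
The branches $\psi_j$ do not depend on $(\lambda,\epsilon)$. By continuity,
$(h_{\lambda,\epsilon},q^n)$ satisfies \eqref{eq-model} for all
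$(\lambda,\epsilon)$ near $(0,0)$. Fix such a $\lambda$ with
$|\rho(\lambda)|>1$ (resp. $|\rho(\lambda)|<1$). By \eqref{eq-first}, for
small $\epsilon$ we have $|\partial_zh_{\lambda,\epsilon}|>1$ (resp. $<1$) on
the compact set $\overline B$. Proposition \ref{prop-rep} (resp. Proposition
\ref{prop-saddle}) now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}]
Lemma \ref{le-family} provides a family satisfying \eqref{eq-family} in any
neighborhood of $p$. The function $\lambda\mapsto\rho(\lambda)$ is open, so
both $|\rho(\lambda)|>1$ and $|\rho(\lambda)|<1$ occur arbitrarily close to
$\lambda=0$. Since $d\geq2$, the map $f_{\lambda,\epsilon}$ belongs to
$\Hc_d(\Pb^2)$, and it tends to $(p_\lambda,q)$ as $\epsilon\to0$. The result
follows from Theorem \ref{th-cons}.
\end{proof}

\begin{remark}
In \cite{Taf} the domains $V_j$ are taken from sequences $(V_j^l)_{l\geq0}$ of
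neighborhoods of three repelling periodic points outside the postcritical set.
Ours are of this kind. The fixed point of $\psi_j$ is a repelling fixed point
of $q^n$. It is not postcritical if $W$ is small enough to avoid the finitely
many postcritical periodic points. One can then take $V_j^l=\psi_j^l(\Db)$,
and our domains correspond to $l=1$. Also, since $\eta$ is arbitrary, the
constant $\delta=2\eta$ can be taken as small as desired.
\end{remark}

\begin{thebibliography}{MSS83}

\bibitem[Bie19]{Bie} S.~Biebler, \textit{Latt\`es maps and the interior of the
bifurcation locus}, J. Mod. Dyn. 15 (2019); arXiv:1801.06339.

\bibitem[BD96]{BD96} C.~Bonatti and L.~J.~D\'iaz, \textit{Persistent
nonhyperbolic transitive diffeomorphisms}, Ann. of Math. (2) 143 (1996),
357--396.

\bibitem[BD08]{BD08} C.~Bonatti and L.~J.~D\'iaz, \textit{Robust
heterodimensional cycles and $C^1$-generic dynamics}, J. Inst. Math. Jussieu 7
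(2008), 469--525.

\bibitem[Duj17]{Duj} R.~Dujardin, \textit{Non-density of stability for
holomorphic mappings on $\Pb^k$}, J. \'Ec. polytech. Math. 4 (2017), 813--843;
arXiv:1610.01785.

\bibitem[GT26]{GT} T.~Gauthier and J.~Taflin, \textit{Sparsity and uniformity
in dynamical Manin--Mumford problems}, arXiv:2610.15169.

\bibitem[GTV23]{GTV} T.~Gauthier, J.~Taflin and G.~Vigny, \textit{Sparsity of
postcritically finite maps of $\Pb^k$ and beyond: a complex analytic
approach}, arXiv:2305.02246.

\bibitem[KH95]{KH} A.~Katok and B.~Hasselblatt, \textit{Introduction to the
modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[LT24]{LT} D.~Li and D.~Turaev, \textit{Persistence of
heterodimensional cycles}, Invent. Math. 236 (2024).

\bibitem[Lyu83]{Lyu} M.~Lyubich, \textit{Some typical properties of the
dynamics of rational mappings}, Uspekhi Mat. Nauk 38 (1983), no.~5, 197--198.

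\bibitem[MSS83]{MSS} R.~Ma\~n\'e, P.~Sad and D.~Sullivan, \textit{On the
dynamics of rational maps}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 16 (1983),
193--217.

\bibitem[McM94]{McM} C.~T.~McMullen, \textit{Complex dynamics and
renormalization}, Ann. of Math. Stud. 135, Princeton University Press, 1994.

\bibitem[Mil06]{Mil} J.~Milnor, \textit{Dynamics in one complex variable},
third edition, Ann. of Math. Stud. 160, Princeton University Press, 2006.

\bibitem[NP12]{NP} M.~Nassiri and E.~R.~Pujals, \textit{Robust transitivity in
Hamiltonian dynamics}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 45 (2012), 191--239.

\bibitem[Par26]{Par} J.~Paradela, \textit{Robustly transitive behavior in
symplectic dynamics}, arXiv:2605.15922.

\bibitem[Taf21]{Taf} J.~Taflin, \textit{Blenders near polynomial product maps
of $\Cb^2$}, J. Eur. Math. Soc. 23 (2021), doi:10.4171/JEMS/1076. Statement
numbers refer to arXiv:1702.02115.

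\end{thebibliography}
\end{document}
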